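# The Limits of Learning from Nearest-Neighbor Searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nearest-neighbor (NN) rule searches around a query point and aggregates the output. We ask when *some* aggregation is universally consistent. For rules that see the labels in order of distance, we prove that this is possible in a complete separable metric space exactly when the space has σ-finite Nagata dimension. In that case a vote over the 1-NN labels of data splits already succeeds. If the search is approximate within any factor $c>1$, no such rule is universally consistent in any uncountable complete separable space, including the real line. Reporting the distances repairs this in finite Hausdorff dimension, and we characterize the nonatomic feature distributions for which a repair exists. In Hilbert space even exact distances are insufficient: we construct a noiseless problem in which, outside a set of arbitrarily small probability, queries of both classes receive identically distributed lists of distances and labels.

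**Keywords:** nearest neighbors, universal consistency, metric spaces, approximate search, distributed learning.

## 1 Introduction

Nearest-neighbor rules need only a metric, so they apply to curves, graphs and learned embeddings as readily as to vectors. In $\mathbb R^d$, the $k$-NN classifier is universally consistent when $k$ grows suitably (Stone, 1977). Ryu and Kim (2022) showed that splitting the data can replace a growing $k$. Their $(k,M)$-NN classifier finds $k$ neighbors in each of $M$ groups and takes a vote, and it is nearly minimax optimal even for $k=1$. They asked whether this scheme can be modified to be universally consistent in every metric space where some rule is. Every separable space has such a rule (Hanneke et al., 2021).

The known obstructions concern particular rules. The $k$-NN classifier can fail in infinite dimension (Cérou and Guyader, 2006), and so can the moving-window classifier (Abraham et al., 2006). Pestov (2026) recently completed the proof that $k$-NN is universally consistent exactly in spaces of σ-finite Nagata dimension. These results do not say whether the fault lies in the vote or in the information being voted on. Signed weights, bagging, an adaptive $k$, or a nonlinear use of the distances might conceivably do better. The same question arises for approximate search.

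In this paper, we allow an arbitrary function of the search output and obtain four answers.

1. **Exact ranks.** Nagata's condition is necessary for every rule based on the ordered labels (Theorem 1). Thus the $(1,M)$-NN classifier is universally consistent wherever any such rule is. Choosing $k$ by cross-validation does not help either (Theorem 2).
2. **Approximate ranks.** An arbitrarily small relative error in the search defeats all these rules in every uncountable space (Theorem 3).
3. **Exact distances.** In Hilbert space, no rule based on the labels and the distances to the query is universally consistent (Theorem 4).
4. **Approximate distances.** For a nonatomic feature distribution, learning is possible exactly when the distribution is doubling along a sequence of scales at almost every point. It is then achieved with 1-NN searches over splits of different sizes (Theorem 5 and Corollary 6).

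The third answer settles the question of Ryu and Kim negatively for every modification that retains only searches around the query, whatever the number of searches, the split sizes or the aggregation.

**Organization.** Section 2 defines the classes of rules and explains the main ideas. Section 3 treats ranks and Section 4 treats distances. Section 5 reviews related work, and Section 6 concludes. The proofs are in the Appendix.

## 2 Overview: What a Search Reveals

### 2.1 Rank Rules and Distance Rules

Throughout, $(\mathcal X,\rho)$ is a complete separable metric space and $B(x,r)$ is a closed ball. The data $(X_i,Y_i)_{i=1}^N$ are i.i.d. from a distribution $\mathsf P$ on $\mathcal X\times\{0,1\}$, with marginal $\mu$ and regression function $\eta$. We write $R(g)$ for the error probability of a classifier and $R^*$ for the Bayes risk. We call $\mathsf P$ *noiseless* if $R^*=0$.

A rule $(g_N)$ is *consistent* if $\mathbb E R(g_N)\to R^*$, and *strongly consistent* if $R(g_N)\to R^*$ almost surely. It is *universally* so if this holds for every $\mathsf P$.

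The *distance record* and the *rank record* at a query $x$ are
$$\mathbf D_N(x)=\big(\rho(x,X_i),Y_i\big)_{i=1}^N,\qquad \mathbf Y_N(x)=\big(Y_{(1)}(x),\dots,Y_{(N)}(x)\big).$$
The rank record lists the labels by increasing distance, with ties broken uniformly at random.

A *distance rule* predicts $g_N(x,\mathbf D_N(x),U)$, and a *rank rule* predicts $g_N(x,\mathbf Y_N(x),U)$. Here $g_N$ is any Borel function and $U$ is independent randomness. The rule may use the query itself and full knowledge of the space.

Weighted NN classifiers are rank rules. So, as far as expected risk is concerned, are the $(k,M)$-NN classifier, its distance-selective variant, and bagged NN classifiers: the assignment of the ranked points to random subsets can be generated from $U$. Kernel classifiers are distance rules. So is any aggregation of the labels and distances returned by searches around $x$ in random subsets of the data.

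To model approximate search, call a Borel function $\rho'$ a *$c$-distortion* if
$$\rho(x,z)\le\rho'(x,z)\le c\,\rho(x,z)\qquad\text{for all }x,z.$$
A rule is run *under $\rho'$* if its record is computed from $\rho'$. An exact search for $\rho'$ is a $c$-approximate search for $\rho$. Any guarantee based only on the approximation factor must therefore hold under all $c$-distortions.

### 2.2 High-Level Intuitions

A *star* consists of a *hub* $h\in\mathcal X$ and *leaves* $x_1,\dots,x_n$, $n\ge2$, such that
$$\rho(x_i,h)<\rho(x_i,x_j)\qquad\text{for all }i\ne j.$$
Its radius is $\max_i\rho(x_i,h)$.

Give the hub a small mass and label 0, and spread the remaining mass over the leaves with label 1. Suppose that there are many more leaves than samples. A query at a leaf then sees the copies of the hub first and the other leaves next. A query at the hub sees the same sequence of labels. A consistent rule must answer 0 at the hub, so it errs at the leaves. Repeating this at all scales gives one distribution on which the rule fails infinitely often.

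Distances expose this construction, because the hub sees itself at distance zero. In Hilbert space we therefore use two families of nested stars, offset by one scale. The hubs of each family imitate the leaves of the other exactly.

The positive result uses balls whose mass grows by a bounded factor when the radius is multiplied by five. Averages over such balls converge correctly in every metric space. These balls can be recognized by comparing 1-NN distances across split sizes.

## 3 Learning from Ranks

### 3.1 Exact Search

A set $A\subset\mathcal X$ has *finite Nagata dimension* in $\mathcal X$ if, for some $s>0$, the stars of radius less than $s$ with leaves in $A$ have a bounded number of leaves. A countable union of such sets has *σ-finite Nagata dimension*. This is the usual definition, in the form given by Pestov (2026, Proposition 3.2).

**Theorem 1 (Rank rules).** *The following are equivalent.*

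- *(a) $\mathcal X$ has σ-finite Nagata dimension.*
- *(b) For every fixed $k\ge1$, the $(k,M)$-NN classifier is strongly universally consistent whenever $M/\log N\to\infty$ and $N/M\to\infty$.*
- *(c) Some rank rule is universally consistent.*

*Moreover, suppose that (a) fails and that a rank rule is consistent for all finitely supported distributions. Then for every $\epsilon>0$ there is a noiseless distribution with $\limsup_N\mathbb E R(g_N)\ge1-\epsilon$.*

The implication (a)⇒(b) follows from known differentiation theory. The new content is (c)⇒(a), together with the last statement.

Cross-validation also uses distances between training points, so it falls outside Theorem 1. We treat it separately. For weights $w_1\ge\dots\ge w_N\ge0$ with sum one, let $g_w(x)=\mathbb 1\{\sum_iw_iY_{(i)}(x)\ge1/2\}$.

**Theorem 2 (Tuning).** *Suppose that $\mathcal X$ does not have σ-finite Nagata dimension. There is one noiseless distribution such that $\mathbb E R(g_w)\ge1/4000$ for every $N$ and every choice of $w$, even if $w$ depends on the whole sample and on the distribution.*

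### 3.2 Approximate Search

**Theorem 3 (Approximate ranks).** *Fix $c>1$. If $\mathcal X$ is uncountable, there is a $c$-distortion under which no rank rule is universally consistent. If $\mathcal X$ is countable, the classifier of Theorem 1(b) is universally consistent under every $c$-distortion.*

On $\mathbb R$, it is enough to report distances to rational points exactly and to multiply all other distances by $c$.

## 4 Learning from Distances

### 4.1 Exact Search

**Theorem 4 (Hilbert space).** *Let $\mathcal X=\ell_2$ and $\epsilon>0$. There are a compactly supported noiseless distribution $\mathsf P$ and a set $\Gamma$ with*
$$\mathsf P(X\in\Gamma,Y=0)=\mathsf P(X\in\Gamma,Y=1)\ge\tfrac12-\epsilon$$
*such that the law of $(\|x-X\|,Y)$ is the same for all $x\in\Gamma$. Furthermore:*

- *(a) Every distance rule that uses $x$ only through its record has $\mathbb ER(g_N)\ge\frac12-\epsilon$ for every $N$, even if it was designed for $\mathsf P$.*
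- *(b) Every distance rule has $\limsup_N\mathbb ER(g_N)\ge\frac12-\epsilon$ on some image of $\mathsf P$ under an orthogonal map.*

The impossibility carries over to every space containing an isometric copy of $\ell_2$. This includes $C[0,1]$ and $L^p[0,1]$ for $1\le p<\infty$.

### 4.2 A Multiscale Split Rule for Approximate Search

Let $L=\lfloor\log_2(N/M)\rfloor-1$. For each level $l=0,\dots,L$, form $M$ splits of size $2^l$, all disjoint.

Given $x$, each split returns the label of one of its points $Z$ and a reported distance $d$ satisfying
$$\rho(x,Z)\le d\le c\min_{X_i\text{ in the split}}\rho(x,X_i).\tag{1}$$
The search may depend measurably on $x$, on all the features and on independent randomness, but not on the labels. Search under a $c$-distortion is a special case.

At level $l$, keep the $\lceil M/2\rceil$ splits with the smallest reported distances, as in the distance-selective rule of Ryu and Kim. Let $r_l$ be the largest distance kept, and let $\hat\eta_l$ be the mean of the labels kept.

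Given a Borel function $\kappa:\mathcal X\to\mathbb N$, call a level $l\ge\kappa(x)$ *admissible* if
$$r_l=0\qquad\text{or}\qquad r_{l-\kappa(x)}>5c\,r_l.$$
The *multiscale rule* outputs $\mathbb 1\{\hat\eta_l\ge1/2\}$ for the largest admissible $l$, and outputs 0 if there is none. It uses at most $M\log_2(N/M)$ approximate 1-NN searches.

### 4.3 Performance Guarantees

For $b>1$ and $x\in\operatorname{supp}\mu$, define
$$\Delta_b(x)=\liminf_{r\downarrow0}\frac{\mu(B(x,br))}{\mu(B(x,r))}.$$

**Theorem 5 (Approximate distances).**

- *(a) Let $c\ge1$, $M/\log N\to\infty$ and $N/M\to\infty$. If $16\Delta_{5c^2}(x)<2^{\kappa(x)}$ for $\mu$-almost every $x$, then the multiscale rule is strongly consistent for every $\eta$ and every search satisfying (1).*
- *(b) Let $\mu$ be nonatomic, and suppose that $\Delta_b=\infty$ on a Borel set $E$. For every $\epsilon>0$, there are a $b^4$-distortion and two noiseless distributions with marginal $\mu$ such that, for every distance rule and every $N$, the two expected risks sum to at least $\mu(E)-\epsilon$.*

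**Corollary 6.**

- *(a) Let $\mu$ be nonatomic. For every $c$ there is a distance rule consistent for all $\eta$ under all $c$-distortions, if and only if $\Delta_b<\infty$ holds $\mu$-almost everywhere for every $b$.*
- *(b) If $\mathcal X$ has Hausdorff dimension at most $D<\infty$, the multiscale rule with $\kappa=5+\lceil D\log_2(5c^2)\rceil$ is strongly universally consistent under every search satisfying (1).*
- *(c) Let $\mu$ be a centered Gaussian measure with infinite-dimensional support in a separable Banach space, and let $c>1$. No distance rule is consistent for all $\eta$ under all $c$-distortions.*

*In particular, for every $c>1$, a separable Banach space admits a distance rule that is universally consistent under all $c$-distortions if and only if it is finite-dimensional.*

### 4.4 Discussions

Table 1 collects the results.

| Output | Exact search | $c$-approximate search, $c>1$ |
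|---|---|---|
| Ranks | Exactly in σ-finite Nagata dimension | Exactly in countable spaces |
| Distances | Yes in finite Hausdorff dimension; no in $\ell_2$ | Yes in finite Hausdorff dimension; no in infinite-dimensional Banach spaces |

*Table 1: Existence of a universally consistent rule.*

Distances are strictly more useful than ranks even for exact search. The Heisenberg group has finite Hausdorff dimension but not σ-finite Nagata dimension (see Pestov, 2026). There, every rank rule fails on some distribution, while the multiscale rule succeeds on all of them.

## 5 Related Work

The closest work is that of Pestov (2026). For each deterministic sequence $k_N$, he constructs a distribution defeating $k_N$-NN in any space outside Nagata's class. Theorem 1 replaces this family of classifiers by all rank rules, and Theorem 2 gives one distribution for all weights and sample sizes. For the positive theory, see Cérou and Guyader (2006), Chaudhuri and Dasgupta (2014), and Collins et al. (2020).

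Measures built from nested hubs go back to Preiss (1979, 1983), and Pestov's proof uses them. We use them too. Our additions in Theorem 1 are the comparison with atomic distributions and the Baire and Ramsey arguments that handle an arbitrary rule.

Theorem 4 is inspired by Davies (1971), who constructed distinct measures agreeing on all balls of a specially designed compact metric space. This cannot happen in Hilbert space. We instead make the ball masses of each class independent of the center, for centers in a set of probability close to one.

Small changes of metric are known to destroy covering properties (Preiss, 1983; Le Donne and Rigot, 2017). Pestov (2026) shows that a uniformly equivalent metric can defeat $k$-NN on the line. Differentiation along doubling balls is a standard device of harmonic analysis; see Tolsa (2001). Efremenko et al. (2020) prove consistency for a specific hashing-based classifier in $\mathbb R^d$, whereas Theorem 5(a) assumes only the approximation factor.

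The universally consistent rules of Hanneke et al. (2021) and Györfi and Weiss (2021) assign training points to prototypes. Theorem 4 shows that some information of this kind, beyond the distances from the query, is unavoidable.

## 6 Concluding Remarks

The failures of NN rules in general metric spaces come from the information that a search returns. With exact ranks, a vote over 1-NN labels is universally consistent whenever any aggregation is. With approximate search, the distances should be returned as well.

Two questions remain. We have not characterized the spaces in which exact distances suffice. Also, our distortions are worst-case, and a particular search structure may behave better than its approximation factor guarantees.

## Overview of Appendix

Appendix A contains three lemmas. Appendix B proves Theorems 1–3, and Appendix C proves Theorems 4 and 5 and Corollary 6. We use the following published results.

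- **Differentiation.** If $\mathcal X$ has σ-finite Nagata dimension, then for every $\mu$ and bounded Borel $f$, the $\mu$-averages of $f$ over open balls shrinking to $x$ converge to $f(x)$ almost everywhere (Preiss, 1983; Assouad and Quentin de Gromard, 2006; see Pestov, 2026, Theorem 1.1).
- **Covering.** A family of balls of bounded radii has a disjoint subfamily whose fivefold enlargements cover the family (Heinonen, 2001, Theorem 1.2).
- **Continuity.** A real Borel function on a Polish space has a continuous restriction to some dense $G_\delta$ set (Kechris, 1995, Theorem 8.38).
- **Bipartite Ramsey theorem.** Given $n$ and a number of colors, every coloring of a product of two sufficiently large finite sets is constant on a product of two $n$-element subsets (Graham et al., 1990).

## Appendix A. Key Lemmas

The first lemma is Proposition 3.12 of Pestov (2026).

**Lemma 7.** *If $\mathcal X$ does not have σ-finite Nagata dimension, it contains a nonempty closed set $F$ such that every nonempty relatively open subset of $F$ contains the leaves of stars with arbitrarily many leaves. In particular, $F$ has no isolated points.*

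*Proof.* Let $O$ be the union of all open sets of σ-finite dimension. By separability, $O$ has σ-finite dimension, so $F=\mathcal X\setminus O$ is nonempty. If $V$ is open and $V\cap F$ has finite dimension, then $V$ has σ-finite dimension and misses $F$. ∎

**Lemma 8.** *For $\mu$-almost every $x$ and every integer $K$, the average of $|\eta-\eta(x)|$ over $B(x,r)$ tends to zero as $r\downarrow0$ through radii satisfying $\mu(B(x,5r))\le K\mu(B(x,r))$.*

*Proof.* Fix $K$ and $f\in L^1(\mu)$. Consider the centers of such balls with $r\le1$ on which the average of $|f|$ exceeds $t$. By the covering theorem, they form a set of outer measure at most $K\|f\|_1/t$.

Apply this to $f=\eta-\varphi$, with $\varphi$ bounded and continuous. The set where the upper limit in the lemma exceeds $2t$ has outer measure at most $(K+1)\|\eta-\varphi\|_1/t$. This bound can be made arbitrarily small. ∎

**Lemma 9.** *Let $b>1$.*

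- *(a) If $\mathcal X$ has Hausdorff dimension at most $D$, then $\Delta_b\le b^D$ almost everywhere.*
- *(b) For the Gaussian measures of Corollary 6(c), $\Delta_b=\infty$ on the support.*

*Proof.* (a) Otherwise there are $D'>D$, $r_0>0$ and a set $A$ of positive measure such that $\mu(B(x,br))\ge b^{D'}\mu(B(x,r))$ for $x\in A$ and $r\le r_0$. Iteration gives $\mu(B(x,r))\le Cr^{D'}$ for these $x$ and $r$. Since the $D'$-dimensional Hausdorff measure of $\mathcal X$ is zero, $\mu(A)=0$, a contradiction.

(b) Choose continuous linear functionals $\ell_1,\dots,\ell_n$ that are independent standard normal under $\mu$, and put $v_i=\mathbb E[\ell_i(X)X]$. Then $X=\sum_i\ell_i(X)v_i+X'$, where $X'$ is independent of the $\ell_i(X)$. Also $\ell_i(v_j)=\delta_{ij}$ and $\ell_i(X')=0$.

Fix $X'$ and define the convex sets
$$S_r=\Big\{t\in\mathbb R^n:\Big\|\sum_it_iv_i+X'-x\Big\|\le r\Big\},\qquad C=\Big\{t\in\mathbb R^n:\Big\|\sum_it_iv_i\Big\|\le1\Big\}.$$
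The set $S_r$ lies in a translate of $2rC$, and $S_r+(b-1)rC\subset S_{br}$. The Brunn–Minkowski inequality gives
$$\operatorname{vol}(S_{br})\ge\big((1+b)/2\big)^n\operatorname{vol}(S_r).$$

The set $S_{br}$ lies within $O(r)$ of $(\ell_i(x))_i$, uniformly in $X'$. The normal density on it is therefore constant up to a factor $1+o(1)$. Integrating over $X'$ gives $\Delta_b(x)\ge((1+b)/2)^n$ for every $n$. ∎

## Appendix B. Analyzing Rank Rules

### B.1 A Key Proposition

The following statement covers both exact and approximate search.

**Proposition 10.** *Let $F\subset\mathcal X$ be nonempty and closed, without isolated points. Suppose that either $c=1$ and $H=\mathcal X$, or $c>1$ and $H$ is countable. Set $\rho'(x,z)=\rho(x,z)$ for $z\in H$, and $\rho'(x,z)=c\rho(x,z)$ otherwise.*

*Assume that every nonempty relatively open subset of $F$ contains, for every $n$, points $x_1,\dots,x_n$ for which some $h\in H$ satisfies*
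$$\rho(x_i,h)<c\rho(x_i,x_j)\qquad(i\ne j).\tag{2}$$
*Let $(g_N)$ be a rank rule that is consistent under $\rho'$ for all finitely supported distributions. For every $\epsilon\in(0,1/4)$, there is a noiseless distribution with $\limsup_N\mathbb ER(g_N)\ge1-4\epsilon$ under $\rho'$.*

*Proof.*

**Step 1. What consistency at atoms implies.** A *profile* $\pi$ is a finite list of rational pairs $(w_i,p_i)$, with $w_i>0$, $\sum_iw_i=1$ and $p_i\in[0,1]$. It generates a record as follows. Each of $N$ independent points falls in layer $i$ with probability $w_i$, and then receives label 1 with probability $p_i$. The labels are listed layer by layer, in random order within each layer.

Let $f_{\pi,N}(x)$ be the probability that $g_N$ outputs 1 when given the query $x$ and this record. We claim that
$$p_1=0\text{ and }x\in F\quad\Longrightarrow\quad f_{\pi,N}(x)\to0.\tag{3}$$
Since $x$ is not isolated, there are points $z_1=x,z_2,\dots$, one per layer, with strictly increasing values of $\rho'(x,z_i)$. Give $z_i$ mass $w_i$ and set $\eta(z_i)=p_i$. The excess risk for this distribution is at least $w_1f_{\pi,N}(x)$, which proves (3).

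There are countably many functions $f_{\pi,N}$, all Borel. Choose a dense $G_\delta$ subset $G$ of $F$ on which all are continuous. If $c>1$, also require $G\cap H=\emptyset$. Then $\rho'(x,z)=c\rho(x,z)$ for all $z\in G$.

The space $G$ has no isolated points and admits a complete compatible metric $\rho_G$. A *cell* will mean a nonempty open subset of $G$.

**Step 2. Choosing the next sample size.** We proceed in stages, starting with the single cell $G$ and with $N_0=1$. Stage $j$ begins with $K_j$ disjoint cells and finitely many earlier hubs. It will add one hub per cell, with label 0 and mass $\alpha_j/K_j$. Here $\alpha_j$ is rational and
$$0<\alpha_j\le\epsilon2^{-j}/N_{j-1}.$$

Shrink each cell so that its closure in $G$ lies in the original cell and its $\rho_G$-diameter is at most $1/j$. Also make its $\rho$-diameter less than $1/(3c)$ times its distance to every other cell and to every earlier hub.

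Consider the hubs of stages at most $j$, with their masses, together with $K_j$ blocks of label 1, each of mass $(1-\alpha_1-\dots-\alpha_j)/K_j$. Let $\Pi_j$ consist of the profiles obtained by arranging these items into ordered layers, with only hubs in the first layer. The set $\Pi_j$ is finite and does not depend on where the new hubs will be placed.

By (3), the sets
$$\{x\in G:f_{\pi,N}(x)\le\epsilon\text{ for all }\pi\in\Pi_j\text{ and }N\ge n\},\qquad n\ge1,$$
cover $G$. They are closed in $G$. By Baire's theorem, we can shrink each cell to lie in one of them. We can then choose $N_j>N_{j-1}$ such that
$$f_{\pi,N_j}(x)\le\epsilon\qquad\text{for all }\pi\in\Pi_j\text{ and all }x\text{ in the cells}.\tag{4}$$

**Step 3. Choosing the stars.** In each cell $V$, choose a very large number of points satisfying (2) with a hub $h_V$. They can be taken in $G$, since $G$ is dense in $F$ and (2) is an open condition. Replace these points by small disjoint subcells of $V$, so that
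$$\rho(x,h_V)<c\rho(x,z)\qquad\text{for }x,z\text{ in different subcells of }V.\tag{5}$$

A continuous function on a product of cells has constant sign, possibly zero, on a smaller product of cells. After finitely many further shrinkings, we may therefore assume two properties.

- The ordering of all current hubs by distance from $x$, including ties, is constant as $x$ ranges over a subcell.
- For each current hub $h$, and subcells $W,W'$ of different cells, the sign of $c\rho(x,z)-\rho(x,h)$ is constant on $W\times W'$.

The number of possible orderings and sign vectors depends only on the number of hubs. Apply the pigeonhole principle in each cell, and the bipartite Ramsey theorem to each ordered pair of cells. If the initial number of points was large enough, we can retain $\lceil N_j/\epsilon\rceil$ subcells of each cell so that these orderings and signs depend only on the parent cells. The retained subcells are the cells of stage $j+1$.

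**Step 4. The distribution.** The nested cells converge to a compact set $\Gamma\subset G$, which contains no hub. Let $\nu$ be the probability measure on $\Gamma$ giving mass $1/K_j$ to each cell of stage $j$.

Define $\mathsf P$ to consist of all the hubs, with label 0, and the measure $(1-\sum_j\alpha_j)\nu$, with label 1. It is noiseless and gives $\Gamma$ mass at least $1-\epsilon$.

Fix $j$ and $x\in\Gamma$. Let $V\supset W$ be the cells of stages $j$ and $j+1$ containing $x$. Modify $\mathsf P$ in two ways. First move the mass of all hubs of stages greater than $j$ onto $\nu$, with label 1. Then move the mass of $W$ to another stage-$(j+1)$ cell in $V$. Each change costs at most $\epsilon/N_j$ in total variation.

Under the modified distribution, the record at $x$ is generated by a profile in $\Pi_j$. Indeed, by (5), $h_V$ comes strictly before the label-1 mass of $V$. That mass is within $\rho'$-distance $c\operatorname{diam}V$ of $x$. By the separation in Step 2, all other cells and hubs are strictly farther away.

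By Step 3, the mass of each other cell lies entirely before, entirely after, or entirely tied with any given hub. The order of the points strictly between two consecutive hub distances is immaterial, because they all have label 1. This gives the required profile.

Now (4) shows that, under $\mathsf P$, the rule outputs 1 at $x$ with probability at most $3\epsilon$ when $N=N_j$. Hence $\mathbb ER(g_{N_j})\ge(1-\epsilon)(1-3\epsilon)\ge1-4\epsilon$ for every $j$. ∎

### B.2 Proof of Theorem 1

Lemma 7 and Proposition 10 with $c=1$ prove the last statement, and hence (c)⇒(a). The implication (b)⇒(c) follows from Section 2.1 and dominated convergence.

Assume (a). Fix $x\in\operatorname{supp}\mu$ at which the averages of $\eta$ over open balls converge to $\eta(x)$. The averages over closed balls then converge too, since a closed ball is a decreasing intersection of open balls.

In a split of size $n$, the expected average of the $k$ nearest labels is
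$$\frac1k\int\eta(z)\,\psi_n(\rho(x,z))\,\mu(dz).$$
Here $\psi_n(r)$ is $n$ times the probability that a point at distance $r$ is among the $k$ nearest when competing with $n-1$ independent points. The function $\psi_n$ is nonincreasing, and $\int\psi_n(\rho(x,z))\,\mu(dz)=k$.

Integrating over the superlevel sets of $\psi_n$ expresses this expectation as a mixture of averages of $\eta$ over balls centered at $x$. The balls of radius greater than $\delta$ have total weight at most $\psi_n(\delta)/k$. This tends to zero by a binomial tail bound. The expectation therefore tends to $\eta(x)$.

The $M$ splits are independent. Hoeffding's inequality and the Borel–Cantelli lemma show that their average converges almost surely to $\eta(x)$. Fubini's theorem and dominated convergence give (b). ∎

### B.3 Proof of Theorem 2

**Step 1. Geometry.** Take $F$ from Lemma 7. We build a tree of closed balls centered in $F$. Given a node $B(y,r)$, choose a star with any prescribed number of leaves in $F\cap B(y,r/10)$. Its hub $h$ lies in $B(y,r)$.

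The children are disjoint balls around the leaves, contained in $B(y,r/5)$. Make them so small that $\rho(x,h)<\rho(x,z)$ whenever $x$ and $z$ lie in different children. The same inequality holds for $x$ in a child and $z\notin B(y,r)$, because $\rho(x,h)<2r/5$.

The infinite branches converge to points that are not hubs. Give these points label 1 and the hubs label 0.

**Step 2. Masses.** Divide the children of the root into three groups, each with label-1 mass $10^{-3}/3$. In group $a$, each node of depth $j\ge1$ has label-1 mass $m_{a,j}$, divided equally among its children. Its hub has mass $u_{a,j}=2^{-j}m_{a,j}$. The root hub takes the remaining mass, $0.998$.

Put $C_j=1000\cdot2^j$. Choose the numbers of children successively so large that the *windows*
$$I_{a,j}=\big(u_{a,j}/C_j,\ C_jm_{a,j}\big),\qquad a=1,2,3,\quad j\ge1,$$
are pairwise disjoint and decrease with $j$.

**Step 3. Votes outside the windows.** Fix a limit point $x$ in group $a$. Let $Z_j$ count the label-1 samples in its depth-$j$ node. Let $S_j$ count the samples at that node's hub, with $S_0$ for the root. Call $x$ *good* if

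- $S_0\ge10N/11$;
- $Z_j\le C_jNm_{a,j}/10$ for all $j\ge1$;
- $S_j\ge Nu_{a,j}/2$ for all $j\ge1$ with $Nu_{a,j}\ge C_j$.

By the inequalities of Markov and Chebyshev, $x$ fails to be good with probability at most $0.022+\sum_j14/C_j=0.036$.

Suppose that $x$ is good and that $k/N$ lies in no window of group $a$. We claim that at most $k/10$ of the $k$ nearest labels are ones.

If $C_{j+1}m_{a,j+1}\le k/N\le u_{a,j}/C_j$ for some $j\ge1$, then $S_j\ge k$. By Step 1, the number of ones is at most $Z_{j+1}\le k/10$.

Otherwise $k/N\ge C_1m_{a,1}$. The same argument, with the root hub, applies when $k\le S_0$. When $k>S_0$, the whole sample contains at most $N/11\le k/10$ ones.

**Step 4. Arbitrary weights.** The vote with weights $w$ is a mixture of the $k$-NN averages, with coefficients $k(w_k-w_{k+1})$ and $w_{N+1}=0$. Since the windows are disjoint, for some group the values $k/N$ in its windows receive total weight at most $1/3$.

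At every good point of that group, the vote is at most $1/3+1/10<1/2$, so the prediction is wrong. Goodness does not depend on $w$. Hence
$$\mathbb ER(g_w)\ge(1/3-0.036)\,10^{-3}\ge1/4000.\qquad∎$$

### B.4 Proof of Theorem 3

If $\mathcal X$ is uncountable, it contains a nonempty closed set $F$ without isolated points. Let $H$ be a countable dense subset of $F$.

In any nonempty relatively open subset of $F$, choose $h\in H$ and points $x_i$ whose distances $d_i=\rho(x_i,h)$ satisfy $0<d_{i+1}<(1-1/c)d_i$. For $i<j$,
$$c\rho(x_i,x_j)\ge c(d_i-d_j)>d_i>d_j.$$
Thus (2) holds, and Proposition 10 applies.

If $\mathcal X$ is countable, almost every query $x$ is an atom. With probability tending to one, the $k$ nearest points in a split all equal $x$, under any distortion. Averaging over the splits gives consistency. ∎

## Appendix C. Analyzing Distance Rules

### C.1 Proof of Theorem 4

Fix an integer $T\ge4$ with $3/T\le2\epsilon$. A *mass vector* is a pair listing the masses of labels 0 and 1.

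**Step 1. Masses.** For $i\ge0$, define
$$\omega_0=1,\qquad\omega_{i+1}=\frac{\omega_i}{2^iT},\qquad n_i=\frac{\omega_i}{\omega_{i+2}},\qquad\gamma_i=\frac{\omega_{i+1}-\omega_{i+3}}{\omega_i}.$$
The $n_i$ are integers, and $\sum_i\gamma_i\le2/T$. Let $\mathbf u_i$ be the unit mass vector of label $i\bmod2$. By contraction, the equations
$$\beta_i=\mathbf u_i+\sum_{t\ge0}\gamma_{i+2t}\,\beta_{i+2t+3}\tag{6}$$
have a nonnegative solution with $\|\beta_i\|_1\le(1-2/T)^{-1}$. Set
$$\mathbf m_i=\omega_i\beta_i,\qquad\mathbf h_i=(n_{i+1}-1)\mathbf m_{i+3}=\omega_i\gamma_i\beta_{i+3}.$$

Equation (6) gives $\mathbf m_i=n_i\mathbf m_{i+2}+\mathbf h_i$. Equivalently, the vectors
$$\mathbf d_i=\mathbf m_i-\mathbf m_{i+1}-(n_i-1)\mathbf m_{i+2}$$
satisfy $\mathbf d_i+\mathbf d_{i+1}=0$. Since $\mathbf d_i\to0$, they all vanish. Therefore
$$\mathbf m_{i+2}+\mathbf h_i=\mathbf m_{i+1},\qquad\mathbf m_0-\mathbf m_1\ge0.\tag{7}$$

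**Step 2. Trees.** A node of level $i$ has $n_i$ children of level $i+2$, and a hub with mass vector $\mathbf h_i$. The infinite branches through it carry total mass $\omega_i$, divided equally among its children, and have label $i\bmod2$. By (6), its whole subtree, including hubs, has mass vector $\mathbf m_i$.

Take $T$ trees rooted at level 0 and $T^2$ trees rooted at level 1. Add a *top hub* with mass vector $\mathbf m_0-\mathbf m_1$.

The branches of each label have total mass $T$. The entire mass is at most $(2T+1)/(1-2/T)$. After normalization, the branches of each label have probability at least $\frac12(1-3/T)\ge\frac12-\epsilon$.

**Step 3. Embedding in the unit sphere.** Put $\theta=4/5$, $s_{-2}=s_{-1}=0$, and $s_i=(1+T^2\theta^i)^{-1}$ for $i\ge0$. Define
$$a_i=\sqrt{s_i-s_{i-2}},\qquad b_i=(s_{i+1}-s_{i-2})/a_i.$$
We claim that $b_i^2<1-s_{i-2}$. Note that $s_{i+1}\le s_i/\theta$. For $i=0,1$, this gives $b_i^2\le s_{i+1}/\theta<1$. For $i\ge2$, direct substitution gives
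$$\frac{b_i^2}{1-s_{i-2}}=\frac{(1-\theta^3)^2s_{i+1}^2}{(1-\theta^2)s_i}\le\frac{(1-\theta^3)^2}{\theta(1-\theta^2)}<1.$$

Choose orthonormal vectors $e_v,e'_v$ for all nodes $v$, and one more vector $e'_*$ orthonormal to them. Represent a branch by the unit vector $\sum_va_{\operatorname{level}(v)}e_v$, summed over its nodes. Let $\Gamma$ be the set of these vectors.

For a node $v$ of level $i$, let $p_v$ be the corresponding sum over its strict ancestors, so that $\|p_v\|^2=s_{i-2}$. Represent its hub by the two unit vectors
$$p_v+b_ie_v\pm\sqrt{1-s_{i-2}-b_i^2}\;e'_v,$$
one for each label. Represent the top hub by the two unit vectors
$$\frac{s_0}{\sqrt{s_1}}\sum_{v\text{ a root of level }1}e_v\ \pm\ \sqrt{1-T^2s_0^2/s_1}\;e'_*.$$
The last square root is positive because $T^2s_0<1$.

The resulting distribution is noiseless. Its support is compact, because branching is finite and $s_i\to1$.

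**Step 4. The records coincide.** Fix $x\in\Gamma$. Its inner products with the other points are as follows.

- With the hub of a level-$i$ node on its own branch, the inner product is $s_{i-2}+a_ib_i=s_{i+1}$.
- With any other branch or hub in its tree, it is $s_i$, where $i$ is the level of the last common node.
- With the top hub, it is $s_0$ if the root of $x$ has level 1, and zero otherwise.
- With every point of another tree, it is zero.

We claim that, before normalization, $\{z:\langle x,z\rangle\ge s_i\}$ has mass vector $\mathbf m_i$ for every $i\ge0$.

If the branch of $x$ has a node of level $i$, this set is that node's subtree. If it has a node of level $i-1$, the set consists of that node's hub and the level-$(i+1)$ subtree containing $x$, so (7) applies. In the remaining case, $i=0$ and the root has level 1. The set then consists of the tree of $x$ and the top hub, with mass vector $\mathbf m_1+(\mathbf m_0-\mathbf m_1)$.

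All remaining mass has inner product zero with $x$. Since all points have norm one, the law of $(\|x-X\|,Y)$ does not depend on $x\in\Gamma$. A rule as in (a) thus outputs 1 with the same probability throughout $\Gamma$, which proves (a).

**Step 5. Rules that see the query.** Choose the vectors $e_v$ in the following particular way. Take mutually orthogonal finite-dimensional subspaces $E_0,E_1,\dots$ of sufficient dimensions, each with an orthonormal basis. For a node of level $i$, let
$$a_ie_v=\sqrt{s_{i-1}-s_{i-2}}\;f_v+\sqrt{s_i-s_{i-1}}\;f'_v.$$
Here $f_v\in E_{i-1}$ and $f'_v\in E_i$ are basis vectors used by no other node, and the first term is absent for $i=0$.

Every $x\in\Gamma$, of either label, has a component of length $\sqrt{s_l-s_{l-1}}$ in $E_l$, and no other components. Let $O$ act by independent Haar-distributed orthogonal maps on the $E_l$, and as the identity on their orthogonal complement. Then the law of $Ox$ does not depend on $x\in\Gamma$.

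Under the rotated distribution, the law of the record at $Ox$ depends on neither $O$ nor $x$. Averaged over $O$, every distance rule therefore has expected risk at least $\frac12-\epsilon$ for every $N$. The reverse Fatou lemma yields an $O$ satisfying (b). ∎

### C.2 Proof of Theorem 5(a)

Fix $x\in\operatorname{supp}\mu$ satisfying the hypothesis and Lemma 8, and write $\kappa=\kappa(x)$. By Fubini's theorem and dominated convergence, it suffices to show that the selected estimate tends to $\eta(x)$ almost surely.

Each concentration bound below fails with probability $e^{-\Omega(M)}$ per level. There are at most $\log_2N$ levels. By the Borel–Cantelli lemma, almost surely each bound holds at all levels for all large $N$.

**Step 1. Reported distances.** Let $q(t)=\inf\{r\ge0:\mu(B(x,r))\ge t\}$, with $\inf\emptyset=\infty$. In a split of size $2^l$, the true nearest distance is below $q(2^{-l-2})$ with probability at most $1/4$. It is above $q(2^{1-l})$ with probability at most $e^{-2}<1/4$. Hoeffding's inequality and (1) give
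$$q(2^{-l-2})\le r_l\le c\,q(2^{1-l}).\tag{8}$$

Conditionally on the features and the search decisions, the retained labels are independent. For any fixed $\epsilon>0$, another application of Hoeffding's inequality shows that $\hat\eta_l$ is within $\epsilon$ of the average of $\eta$ over the retained points.

If $x$ is an atom, then eventually $r_L=0$, and all points retained at level $L$ equal $x$. This proves the claim for atoms. Assume from now on that $x$ is not an atom, so that $r_l>0$.

**Step 2. The selected level tends to infinity.** There are arbitrarily small $r$ with $\mu(B(x,5c^2r))<2^{\kappa-4}\mu(B(x,r))$. For such an $r$, choose $l$ with
$$2^{1-l}\le\mu(B(x,r))<2^{2-l}.$$
Then (8) gives $r_l\le cr$. Since $\mu(B(x,5c^2r))<2^{\kappa-l-2}$, it also gives $r_{l-\kappa}>5c^2r$. Thus $l$ is admissible once $L\ge l$. These levels are unbounded.

**Step 3. Bias at an admissible level.** If $l$ is admissible, (8) shows that $r=r_l$ satisfies
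$$\mu(B(x,r))\ge2^{-l-2},\qquad\mu(B(x,5r))\le2^{\kappa+1-l}.$$
Let $A_l$ be the union of all balls $B(x,r)$ with these two properties. This set is deterministic. The balls satisfy the doubling condition of Lemma 8 with $K=2^{\kappa+3}$, and their radii tend uniformly to zero as $l\to\infty$. Therefore
$$\delta_l:=2^l\int_{A_l}|\eta-\eta(x)|\,d\mu\longrightarrow0.$$

For each split at level $l$, take the maximum of $|\eta(z)-\eta(x)|$ over its points in $A_l$, or zero if there are none. These $M$ variables are independent, lie in $[0,1]$, and have mean at most $\delta_l$. By Hoeffding's inequality, their average is at most $\delta_l+\epsilon$.

At an admissible level, all retained points lie in $A_l$, and at least half of the splits are retained. Hence $|\hat\eta_l-\eta(x)|\le2\delta_l+3\epsilon$. Step 2 completes the proof. ∎

### C.3 Proof of Theorem 5(b)

**Step 1. Labels.** Put $t_j=b^{-2j}$. By Egorov's theorem, there are a Borel set $E'\subset E$ with $\mu(E')\ge\mu(E)-\epsilon$ and integers $j_1<j_2<\cdots$ such that
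$$\mu(B(x,t_j/b))\ge4\cdot8^k\,\mu(B(x,t_{j+1}))\qquad(x\in E',\ j\ge j_k).\tag{9}$$

Choose successively finer countable Borel partitions $\mathcal A_k$, whose cells have diameter at most $(1-1/b)t_{j_{k+1}}$. In each $A\in\mathcal A_k$, choose two disjoint subsets of mass $8^{-k}\mu(A)$. Mark one with $+1$ and the other with $-1$.

Almost every point is marked finitely often. Let $s$ be its last mark, if it has one. In a cell $A\in\mathcal A_k$, later marks cover mass at most $\frac27\,8^{-k}\mu(A)$. Each sign therefore retains mass at least $\frac12\,8^{-k}\mu(A)$ in $A$.

At most $2/7$ of each cell of $\mathcal A_1$ is ever marked. Extend $s$ to the rest of the space, with values $\pm1$, so that $\int_As\,d\mu=0$ for every $A\in\mathcal A_1$. The two distributions have regression functions $(1+s)/2$ and $(1-s)/2$.

**Step 2. Balanced neighborhoods.** Let $x\in E'$ and $j_k\le j<j_{k+1}$. The cells of $\mathcal A_k$ meeting $B(x,t_j/b)$ lie in $B(x,t_j)$. By (9), each sign has mass at least $2\mu(B(x,t_{j+1}))$ in $B(x,t_j)$. There is therefore a set $T_j(x)$ with
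$$B(x,t_{j+1})\subset T_j(x)\subset B(x,t_j),\qquad\int_{T_j(x)}s\,d\mu=0.$$

To choose it measurably, fix a Borel injection $u:\mathcal X\to[0,1]$. Add to the inner ball the points of the shell that have the inner ball's minority sign and satisfy $u\le\tau$, where $\tau$ is the least value giving balance. Such a value exists because $\mu$ is nonatomic.

Put $t=t_{j_1}$ and $\delta=(1-1/b)t_{j_2}\le(b-1)t$. Let $T_*(x)$ be the union of the cells $A\in\mathcal A_1$ with $\rho(x,A)\le t$. Then $B(x,t)\subset T_*(x)\subset B(x,bt)$, and $s$ integrates to zero on $T_*(x)$.

**Step 3. The distortion.** For $x\in E'$, set $\rho'(x,x)=0$ and
$$\rho'(x,z)=\begin{cases}t_j,&z\in T_j(x)\setminus T_{j+1}(x),\ j\ge j_1,\\ bt,&z\in T_*(x)\setminus T_{j_1}(x),\\ \rho(x,A)+\delta,&z\in A\in\mathcal A_1,\ \rho(x,A)>t.\end{cases}$$
In the three cases, $\rho'/\rho$ lies between 1 and $b^4$, $b^3$ and $b$, respectively. For $x\notin E'$, set $\rho'=\rho$.

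For $x\in E'$, the function $s$ integrates to zero on each of these countably many pieces. Under both distributions, $Y$ is thus a fair coin independent of $\rho'(x,X)$. The two records at $x$ have the same law, while the correct labels are opposite. The two error probabilities at $x$ sum to one, and integration over $E'$ proves the claim. ∎

### C.4 Proof of Corollary 6

For (a), apply Theorem 5(b) in one direction. In the other, apply Theorem 5(a) with any Borel $\kappa$ satisfying its hypothesis.

Part (b) follows from Lemma 9(a) and Theorem 5(a). Part (c) follows from Lemma 9(b) and Theorem 5(b) with $b=c^{1/4}$.

Finally, every infinite-dimensional separable Banach space carries a Gaussian measure as in (c). An example is the law of $\sum_i2^{-i}\xi_iv_i$, where the $\xi_i$ are independent standard normal variables and the $v_i$ are linearly independent unit vectors. ∎
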